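# When Does Interaction Help a Two-way Channel?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when adapting inputs to past outputs enlarges the capacity region of Shannon's discrete memoryless two-way channel. Without adaptation, the capacity region is Shannon's inner bound. Under an explicit condition that almost every channel satisfies, we show that this bound is tight for a weighted sum rate at which both nodes transmit if and only if it meets Shannon's outer bound there. It follows that for almost every channel, either the inner bound is the time-division triangle or interaction strictly enlarges it. The triangle never occurs with binary inputs, so interaction helps almost every binary-input channel, however noisy or weakly coupled. The scheme combines nested retrospective decoding with a new code through which a receiver secretly chooses what it can decode.

## I. Introduction

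Two nodes that talk over a shared channel can let each input depend on what they have heard so far. Shannon [1] introduced this model in 1961 and gave two bounds. The inner bound uses independent inputs and is the capacity region when the nodes do not adapt. The outer bound allows arbitrarily dependent inputs. Which channels gain from adaptation has remained open since then.

Dueck [2] gave the first channel with a gain, and Schalkwijk [3], [4] showed that the binary multiplying channel is another. The regions of Han [5], Kramer [6], and Sabag and Permuter [7] can certify a gain, but their auxiliary structure must be found channel by channel.

A second line of work identifies channels with no gain. Examples are the Gaussian channel [5], additive-noise channels [8], injective semi-deterministic channels [9], and channels with symmetry [10]. In these classes Shannon's two bounds coincide. Hekstra and Willems [11] used dependence balance to obtain further tightness results for channels with a common output. To our knowledge, no necessary and sufficient condition was known for a generic channel.

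Networks with orthogonal forward and backward links offer a useful lesson. For two-way interference channels [12] and two-way function computation [13], feedback can share the links with fresh traffic at no net cost. The device is *retrospective decoding*: early symbols stay unresolved until later ones supply the side information needed to decode them. Shin and Suh [13] apply it in a nested manner.

In this work we use that idea to answer the question for generic channels. Apart from channels whose inner bound is time division, *the coincidence of Shannon's two bounds is the only way for interaction to be useless*, and almost no channel has this coincidence. The result allows distinct outputs and an arbitrary joint law of the two noises.

Nested retrospective decoding lets the nodes borrow a noiseless link and repay it (Lemma 1). This step is also related to Schalkwijk's bootstrapping [4] and to the cancellation lemma of [14]. The nodes use the link to select a rare event on which they have performed oblivious transfer, and hence can sample dependent inputs privately. Oblivious transfer from noise and its use in private computation are due to Crépeau and Kilian [15], [16]. Such protocols announce functions of the channel noise, which we cannot afford. The main new ingredient is a transfer that needs no announcement at all (Lemma 2).

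## II. Model

Node $k\in\{1,2\}$ sends $X_k\in\mathcal X_k$ and receives $Y_k\in\mathcal Y_k$ through a memoryless channel $W(y_1,y_2|x_1,x_2)$. All alphabets are finite and have at least two letters. We write $W_k$ for the marginal law of $Y_k$.

The two messages are independent and uniform. Each input is a function of the node's message and past outputs, and each node decodes the other's message. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing average error probability.

For an input distribution $q$, let
$$\mathbf R(q)=(R_1(q),R_2(q)):=\big(I(X_1;Y_2|X_2),\ I(X_2;Y_1|X_1)\big).$$
The one-way capacities are $C_k:=\max_q R_k(q)$. We assume $C_1,C_2>0$, since otherwise the problem is one-way. The *time-division triangle* $\mathcal T$ has vertices $(0,0)$, $(C_1,0)$ and $(0,C_2)$. Logarithms are natural, $h$ is the binary entropy function, and $d_{\sf TV}$ is total variation distance.

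A *block* is a set $\{x_1,x_1'\}\times\{x_2,x_2'\}$ of four input pairs.

**Definition 1 (Concealing Block).** A block is *concealing* if the following conditions hold, or if they hold with the nodes exchanged.

1. For all $y,y'\in\mathcal Y_2$,
$$\frac{W_2(y|x_1',x_2)}{W_2(y|x_1,x_2)}\neq\frac{W_2(y'|x_1',x_2')}{W_2(y'|x_1,x_2')}.$$
Ratios take values in $[0,\infty]$, and outputs giving $0/0$ are ignored.
2. For some $x\in\{x_1,x_1'\}$, the supports of $W_1(\cdot|x,x_2)$ and $W_1(\cdot|x,x_2')$ intersect.

The first condition says that node 2's input changes the evidence it receives. The second says that node 1 cannot always tell which input was used. Every block is concealing if $W$ is strictly positive and avoids finitely many algebraic hypersurfaces.

## III. Main Results

For weights $\lambda\in(0,\infty)^2$, let $C(\lambda):=\max_{R\in\mathcal C}\lambda\cdot R$. Define $C_{\sf no}(\lambda)$ and $C_{\sf out}(\lambda)$ likewise from the regions in Baselines 1 and 2 below.

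**Theorem 1 (Tightness Criterion).**

(a) Suppose that a product distribution attaining $C_{\sf no}(\lambda)$ has a concealing block in its support. Then
$$C(\lambda)=C_{\sf no}(\lambda)\iff C_{\sf out}(\lambda)=C_{\sf no}(\lambda).$$

(b) Suppose that every block is concealing and $\mathcal C_{\sf no}\neq\mathcal T$. Then $\mathcal C=\mathcal C_{\sf no}$ if and only if $\mathcal C_{\sf out}=\mathcal C_{\sf no}$.

*Proof:* The gain is proved in Section IV and the converse in Section V. ∎

The two baselines are Shannon's bounds.

**Baseline 1 (Non-interaction Capacity [1]).** If the encoders ignore their outputs, the capacity region $\mathcal C_{\sf no}$ is the convex hull of the nonnegative pairs $R\le\mathbf R(p_1\times p_2)$, over all product distributions.

**Baseline 2 (Dependent-input Bound [1]).** Let $\mathcal C_{\sf out}$ be the set of nonnegative pairs $R\le \mathbf R(q)$, over all joint distributions $q$. Then $\mathcal C\subseteq\mathcal C_{\sf out}$.

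**Definition 2 (Interaction Gain).** A channel has an interaction gain if $\mathcal C\neq\mathcal C_{\sf no}$.

Theorem 1 reduces the existence of a gain to a comparison of two single-letter optimizations. The next result gives the typical outcome. "Almost every" refers to Lebesgue measure on channels with the given alphabets.

**Theorem 2 (Generic Gain).** For each $\lambda$, almost every channel satisfies
$$C_{\sf no}(\lambda)>\max\{\lambda_1C_1,\lambda_2C_2\}\ \Longrightarrow\ C(\lambda)>C_{\sf no}(\lambda).$$
Consequently, almost every channel with $\mathcal C_{\sf no}\ne\mathcal T$ has an interaction gain.

*Proof:* See Appendix B. ∎

**Corollary 1.** With binary inputs, $\mathcal C_{\sf no}\neq\mathcal T$ always holds. Hence:

(a) If the single block is concealing, there is an interaction gain exactly when Shannon's two bounds differ.

(b) Almost every binary-input channel has an interaction gain.

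(c) The noisy multiplying channel $Y_k=X_1X_2\oplus Z_k$ has an interaction gain for every joint law of $(Z_1,Z_2)$ with $\Pr\{Z_k=1\}<\frac12$, $k=1,2$.

*Proof:* See Appendix C. ∎

**Remark 1 (What is left out?).** We decide whether a gain exists, and the gain our scheme certifies can be extremely small. We do not determine $\mathcal C$. Nor do we classify the null set of channels with non-concealing blocks, or the larger-alphabet channels with $\mathcal C_{\sf no}=\mathcal T$. Section V shows that neither exception can simply be deleted.

## IV. Proof of Achievability

We begin with an example that shows the accounting. We then develop two lemmas and combine them for an arbitrary channel.

### A. Example: $Y_1=Y_2=X_1X_2$

In this example rates are in bits. The best symmetric rate without interaction is about $0.617$. Suppose for now that the nodes also have a noiseless link.

*Time 1:* Each node sends a ${\sf Bern}(0.7)$ symbol, which earns $0.6169$ in each direction. Each then announces a flag. The flag is raised surely if the node sent $0$, and with probability $3/7$ if it sent $1$. Call the round a success if the output was $0$ and both flags are raised. Success has probability $0.27$, and given success the input pair is uniform on $\{00,01,10\}$.

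*Time 2:* After a success, each node sends the complement of its first input, which earns $2/3$ in each direction. Otherwise both send fresh ${\sf Bern}(0.7)$ symbols.

The average is $0.6236$, which exceeds the inner bound, though not the rate in [4]. A flag is a function of its sender's own randomness, and we may take that randomness to be the message. Whatever the flag costs on the link, it also delivers as message. Lemma 1 uses this to remove the link.

With separate noises at the two nodes this scheme breaks down. Each node would have to announce something about its own noisy output, and that is not message information. Lemma 2 removes this obstacle.

### B. Nested retrospective decoding

In a *protocol*, the nodes hold independent finite-valued seeds $M_1,M_2$ and perform a fixed finite sequence of steps. A step is either a channel use or a noiseless announcement $D_t$ by a designated node. The *view* $V_{k,t}$ of node $k$ before step $t$ consists of its seed, its past outputs, and all past announcements. Inputs and announcements are functions of the sender's view.

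Let $n$ be the number of channel uses, and let $\mathcal D_1$ be the set of steps at which node 1 announces. The *net rate* $g_1$ is defined by
$$
\begin{aligned}
ng_1&:=I(M_1;V_{2,\sf end}|M_2)-\sum_{t\in\mathcal D_1}H(D_t|V_{2,t})\\
&=\sum_{\text{channel uses }t}I(M_1;Y_{2,t}|V_{2,t})-\sum_{t\in\mathcal D_1}H(D_t|V_{2,t},M_1),
\end{aligned}\tag{1}
$$
where the second line is the chain rule. Define $g_2$ symmetrically. By (1), an announcement determined by its sender's seed is not charged.

**Lemma 1.** If $g_1,g_2>0$, then $g=(g_1,g_2)\in\mathcal C$.

*Proof:* Since $g$ is continuous in the seed distributions and $\mathcal C$ is closed, we may assume these distributions are rational. We may then take the seeds to be uniform, because writing a seed as a function of a uniform variable does not change (1). Put
$$c_1:=\sum_{t\in\mathcal D_1}H(D_t|V_{2,t})+H(M_1|V_{2,\sf end})=H(M_1)-ng_1,$$
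and define $c_2$ symmetrically.

Let $r\in\mathcal C$ have positive coordinates. Run $N$ independent copies of the protocol in lockstep, with $M_k^N$ forming part of node $k$'s message. All rates below carry an arbitrarily small margin.

When node 1 must announce $D_t^N$, it sends a Slepian–Wolf bin index [17] of rate $H(D_t|V_{2,t})$ over the channel, using a code of rate pair $r$. Node 2 recovers $D_t^N$ from the index and $V_{2,t}^N$. Meanwhile it fills its own side of that code with fresh message bits. At the end, node 1 sends a bin index of $M_1^N$, of rate $H(M_1|V_{2,\sf end})$, in the same way. Node 2's announcements and seed are handled symmetrically.

Shift each bin index by a uniform common random offset, so that each inner code sees independent uniform messages. In the error-free run, each of the finitely many decoding steps fails with probability tending to zero. By the union bound the total error probability vanishes, and some fixed offsets do as well as the average.

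Per copy, the scheme takes $n+\tau$ channel uses, where $\tau=c_1/r_1+c_2/r_2$. Node 1 delivers
$$H(M_1)+r_1c_2/r_2=ng_1+\tau r_1$$
nats, and node 2 likewise delivers $ng_2+\tau r_2$. Hence
$$r':=\frac{ng+\tau r}{n+\tau}\in\mathcal C.\tag{2}$$

Iterate (2), starting from $(C_1/2,C_2/2)$. All iterates lie on the segment from this point to $g$, so their coordinates are bounded away from zero and $\tau$ is bounded. Since $r'-g=\frac{\tau}{n+\tau}(r-g)$, the iterates converge to $g$. ∎

**Remark 2 (Where is the retrospection?).** Each level of the recursion first sends symbols that cannot yet be decoded. Its announcements and final refinements are carried by the level below, alongside fresh traffic in the opposite direction. Inner levels are decoded first, and they supply the side information for the symbols sent earliest. This is the nested decoding order of [13], with bin indices in place of linear combinations.

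### C. A concealed choice

**Lemma 2.** Suppose a block satisfies conditions 1 and 2 of Definition 1. For every $\delta>0$ there are a length $n_0$, distributions $Q_1(x_1^{n_0}|s)$ and $Q_2(x_2^{n_0}|b)$ on the letters of the block, for $s,b\in\{0,1\}$, and a decoder $\hat s(x_2^{n_0},y_2^{n_0})$ with the following properties. When the two input sequences are drawn independently:

(a) If $b=1$, then $\Pr\{\hat s\ne s\}\le\delta$ for each $s$.

(b) If $b=0$, the laws of $(X_2^{n_0},Y_2^{n_0})$ under $s=0$ and $s=1$ are within $\delta$ in total variation.

(c) For each $s$, the laws of $(X_1^{n_0},Y_1^{n_0})$ under $b=0$ and $b=1$ are within $\delta$ in total variation.

*Proof:* See Appendix A. ∎

**Remark 3 (How can the choice stay hidden?).** Node 2 puts its choice in the parity of $k$ inputs. Node 1's evidence about this parity decays at a fixed exponential rate in $k$. The parity also affects how much node 2 learns from a weak signal, and this effect can be made to decay at an arbitrarily small exponential rate. A wiretap code [18] is then long enough to exploit the second effect while too short to expose the first.

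### D. Generalization to arbitrary channels

**Proposition 1.** Let $p=p_1\times p_2$ have a concealing block in its support. Let $q$ be a joint input distribution with rational entries and $R_1(q),R_2(q)>0$. For every $\xi>0$ there are $\epsilon\in(0,1)$ and a pair $\tilde R$ within $\xi$ of $\mathbf R(q)$ such that
$$(1-\epsilon)\mathbf R(p)+\epsilon\tilde R\in\mathcal C.$$

*Proof:* By symmetry, assume conditions 1 and 2 hold as written. Choose an integer $m$ such that $mq$ is integer valued. Apply Lemma 2 with a small $\delta$, to be fixed last. Put $n=m|\mathcal X_2|n_0$, and assign $n_0$ channel uses to each *cell* $(x_2,j)\in\mathcal X_2\times\{1,\dots,m\}$.

*Scripts.* Node 1 draws $S_1$ uniformly from $\mathcal X_1$. It then draws a binary table $T$ whose row $T(x_2,\cdot)$ is uniform among the rows with exactly $mq(S_1,x_2)$ ones. In each cell it draws its inputs from $Q_1$, with $s$ equal to the table entry.

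Node 2 draws a cell $(S_2,J)$ uniformly. It draws its inputs from $Q_2$, with $b=1$ in that cell and $b=0$ in all others. Draws in different cells are conditionally independent. With $D^*:=T(S_2,J)$, we have
$$\Pr\{S_1=x_1,S_2=x_2,J=j,D^*=1\}=\frac{\rho\,q(x_1,x_2)}{m},\qquad \rho:=\frac1{|\mathcal X_1||\mathcal X_2|}.\tag{3}$$

Let $P_k^*$ be the law of node $k$'s scripted input sequence. Its support lies in that of $p_k^n$, so some $\eta\in(0,1)$ satisfies $\eta P_k^*\le p_k^n$ for both $k$.

**Stage 1.** Node $k$ draws a private flag $D_k\sim{\sf Bern}(\eta)$. If $D_k=1$, it follows its script. Otherwise it draws its inputs from $(p_k^n-\eta P_k^*)/(1-\eta)$. Thus $X_k^n$ is exactly i.i.d. $p_k$. The nodes send these sequences.

**Stage 2.** The nodes announce $D_1$ and $D_2$. On the event $E:=\{D_1=D_2=1\}$, node 2 announces the bit $D_3:=\hat s$ decoded in its chosen cell. Outside $E$ it announces $D_3:=0$.

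**Stage 3.** The channel is used once more. If $D_3=1$, the nodes send $(S_1,S_2)$. Otherwise they send fresh symbols drawn from $p_1$ and $p_2$.

All of node $k$'s draws are included in its seed $M_k$. We now evaluate (1).

Stage 1 contributes $I(M_1;Y_2^n|M_2)=nR_1(p)$ to the first direction, and likewise $nR_2(p)$ to the second.

In Stage 2 the flags are not charged. The bit $D_3$ is zero outside $E$. On $E$ it equals $D^*$, a function of the two seeds, except with probability at most $\delta$. Its charge is therefore at most $\eta^2h(\delta)$.

Outside $E$, Stage 3 contributes exactly $\mathbf R(p)$. Now condition on $E$, and let $V_k$ be the views before Stage 3. The contribution to the first direction is
$$H(Y_2|V_2)-H(Y_2|X_1,X_2),\tag{4}$$
because $(M_1,V_2)$ determines both inputs.

Modify the experiment by replacing $D_3$ with $D^*$, and by using $s=0$ in every cell that node 2 did not choose. By Lemma 2(a) and (b), the law of $(V_2,X_1,X_2,Y_2)$ moves by at most $d:=m|\mathcal X_2|\delta$ in total variation. In the modified experiment, given $(S_2,J)$, node 2's observations depend on $(S_1,T)$ only through $D^*$. By (3), given $D^*=1$ we have $(S_1,S_2)\sim q$ and the Markov chain $S_1-S_2-V_2$. So (4) becomes $\rho R_1(q)+(1-\rho)R_1(p)$.

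For the second direction, replace $D_3$ with $D^*$ and use $b=0$ in every cell. By Lemma 2(a) and (c), the law of $(V_1,X_1,X_2,Y_1)$ moves by at most $2\delta\le d$. Node 1's observations are now independent of $(S_2,J)$ given $(S_1,T)$. Given $V_1$ and $D^*=1$, the cell $(S_2,J)$ is uniform over the ones of $T$, so $S_2\sim q(\cdot|S_1)$. The contribution becomes $\rho R_2(q)+(1-\rho)R_2(p)$.

To return to the real experiment, suppose the laws of $(Y,V)$ and $(Y',V')$ are within $d\le\frac12$ in total variation. Couple them so that they differ with probability at most $d$, and condition on the indicator of this event. This gives
$$|H(Y|V)-H(Y'|V')|\le h(d)+d\ln|\mathcal Y|,$$
whatever the alphabet of $V$.

Collecting the three stages,
$$(n+1)g=(n+1)\mathbf R(p)+\eta^2\big[\rho(\mathbf R(q)-\mathbf R(p))+e\big],$$
where $e\to0$ as $\delta\to0$, with a bound that does not depend on $n$ or $\eta$. Set $\epsilon=\eta^2\rho/(n+1)$ and $\tilde R=\mathbf R(q)+e/\rho$. For small $\delta$, the pair $\tilde R$ is positive and within $\xi$ of $\mathbf R(q)$. Lemma 1 then applies to $g=(1-\epsilon)\mathbf R(p)+\epsilon\tilde R$. ∎

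*Gain in Theorem 1(a):* Suppose $C_{\sf out}(\lambda)>C_{\sf no}(\lambda)$. By continuity, some rational $q$ of full support has $\lambda\cdot\mathbf R(q)>C_{\sf no}(\lambda)$. Full support makes both of its rates positive. Apply Proposition 1 to the optimal product distribution, with $\xi$ small. This gives $C(\lambda)>C_{\sf no}(\lambda)$.

*Gain in Theorem 1(b):* We assume $\mathcal C=\mathcal C_{\sf no}$ and show that the two bounds coincide. For $t\in[0,1]$, put
$$f(t)=C_{\sf no}(t,1-t),\qquad F(t)=C_{\sf out}(t,1-t),\qquad f_0(t)=\max\{tC_1,(1-t)C_2\}.$$
These functions are convex and continuous, satisfy $f_0\le f\le F$, and agree at $t=0,1$. Since $\mathcal C_{\sf no}\neq\mathcal T$, we have $f>f_0$ at $t^*=C_2/(C_1+C_2)$.

Let $(t_0,t_1)$ be the maximal interval around $t^*$ on which $f>f_0$. There, neither input of an optimal product distribution is constant, so its support contains a block. Part (a) gives $F=f$ on this interval, and hence $F(t_1)=t_1C_1$. Since $F(1)=C_1$, convexity gives $F=f_0$ on $[t_1,1]$. The same argument applies on $[0,t_0]$. Thus $F=f$ everywhere. ∎

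## V. Proof of Converse

The remaining direction of Theorem 1 follows from Shannon's inclusions $\mathcal C_{\sf no}\subseteq\mathcal C\subseteq\mathcal C_{\sf out}$. We add two converses showing that the hypotheses of our theorems are needed.

*The concealing hypothesis.* Take binary inputs and $Y_1=X_2$. Let $W_2(\cdot|\cdot,0)$ and $W_2(\cdot|\cdot,1)$ be a nontrivial binary symmetric channel and a nontrivial Z-channel, both noisy. Condition 1 of Definition 1 holds, but condition 2 fails.

We argue by dependence balance, as in [11]. Let $M_1,M_2$ now denote the messages of a code of length $N$, and put $U_t=(X_2^{t-1},Y_2^{t-1})$. The likelihood of $U_t$ factors into a function of $M_1$ and a function of $M_2$. Hence $X_{1t}$ and $X_{2t}$ are independent given $U_t$. Fano's inequality yields
$$
\begin{aligned}
N(R_1-o(1))&\le I(M_1;Y_2^N|M_2)\le\sum_t I(X_{1t};Y_{2t}|X_{2t},U_t),\\
N(R_2-o(1))&\le I(M_2;X_2^N,Y_2^N|M_1)\le\sum_tH(X_{2t}|U_t)=\sum_t I(X_{2t};Y_{1t}|X_{1t},U_t).
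\end{aligned}
$$
Therefore $\mathcal C=\mathcal C_{\sf no}$.

On the other hand, $C_{\sf out}(\lambda)>C_{\sf no}(\lambda)$ for every $\lambda$. An optimal product distribution has full support, and $p_1$ cannot achieve the capacity of both component channels. Perturbing $p(x_1|x_2)$ for one value of $x_2$ raises $R_1$ to first order, while $R_2=H(X_2)-I(X_1;X_2)$ falls only to second order.

*The time-division exception.* Consider Shannon's push-to-talk channel [1], with inputs in $\{0,1,2\}$. Here $Y_2=X_1-1$ if $X_1\neq0=X_2$, and $Y_2$ is a fair bit otherwise. The output $Y_1$ is defined symmetrically.

For any channel close to this one, let $\mu_0$ be the capacity-achieving output law of $W_2(\cdot|\cdot,0)$, and let $\mu_{x_2}=W_2(\cdot|0,x_2)$ for $x_2\neq0$. Define $\nu_{x_1}$ symmetrically from $W_1$. The quantity
$$\frac{D(W_2(\cdot|x_1,x_2)\|\mu_{x_2})}{C_1}+\frac{D(W_1(\cdot|x_1,x_2)\|\nu_{x_1})}{C_2}$$
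is at most $1$ when exactly one input is zero, and is close to $0$ otherwise. Its mean under $q$ bounds $R_1(q)/C_1+R_2(q)/C_2$ from above. So $\mathcal C_{\sf out}=\mathcal T$, and there is no gain, on a set of channels of positive measure.

## VI. Conclusion

For generic two-way channels whose inner bound exceeds time division, we showed that Shannon's inner bound is tight exactly when it equals his outer bound, and that this almost never happens. Nested retrospective decoding makes it free to announce message-dependent events. An arbitrarily rare opportunity to correlate the inputs therefore yields a strict gain. It remains to estimate how large the gain is, and to classify the channels whose inner bound is time division.

## Appendix A: Proof of Lemma 2

Label the block $\{0,1\}\times\{0,1\}$. For node 2's input $x$, and each $y$ for which the denominator is positive, let
$$\theta(x,y)=\frac{W_2(y|1,x)-W_2(y|0,x)}{W_2(y|1,x)+W_2(y|0,x)}.$$
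By condition 1, the sets $\Theta_x$ of values of $\theta(x,\cdot)$ are disjoint. Exchanging node 2's labels if necessary, assume $0\notin\Theta_1$. By condition 2,
$$\alpha:=1-\tfrac14\max_{x_1\in\{0,1\}}\big[1-d_{\sf TV}(W_1(\cdot|x_1,0),W_1(\cdot|x_1,1))\big]<1.$$
Fix $\gamma>0$ with $e^{12\gamma}\alpha<1$.

*1) A weak signal.* To signal a bit $U$, node 1 sends i.i.d. ${\sf Bern}(\frac12)$ symbols if $U=0$, and i.i.d. ${\sf Bern}(\frac{1+a}2)$ symbols if $U=1$, where $0<a\le\frac12$. Let $w_u(y|x)$ be the resulting law of $Y_2$. The log-likelihood ratio is
$$\ell(x,y):=\ln\frac{w_1(y|x)}{w_0(y|x)}=\ln(1+a\theta(x,y)).$$

Let $\theta_1,\dots,\theta_d$ be the distinct nonzero values of $\theta$. A nontrivial integer combination of the functions $a\mapsto\ln(1+a\theta_i)$ is analytic. It is not identically zero, because its derivative has distinct poles. Hence the numbers $\ln(1+a\theta_i)$ are linearly independent over $\mathbb Q$ for all but countably many $a$. Fix such an $a$, small enough that $|\ell|\le\gamma$.

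Define
$$\varphi_x(\omega)=\sum_y\sqrt{w_0(y|x)w_1(y|x)}\,e^{i\omega\ell(x,y)},$$
and note that $\varphi_x(0)\ge e^{-\gamma/2}$. By Kronecker's theorem, the curve $\omega\mapsto(e^{i\omega\ln(1+a\theta_i)})_i$ is dense in the torus. So we can make all phases with $x=0$ arbitrarily close to $1$, and all phases with $x=1$ arbitrarily close to $-1$. Consequently,
$$\tfrac12|\varphi_0(\omega)-\varphi_1(\omega)|>e^{-\gamma}\tag{5}$$
on a nonempty open set of $\omega$.

Now let
$$\kappa(v)=e^{-v/2}\ln(1+e^v)+e^{v/2}\ln(1+e^{-v}).$$
This function is positive and at most $B e^{-|v|/4}$ for an absolute constant $B$. Its Fourier transform $\hat\kappa(\omega)=\int\kappa(v)e^{-i\omega v}dv$ is therefore real analytic and not identically zero. Fix an $\omega$ satisfying (5) with $\hat\kappa(\omega)\neq0$.

*2) The parity changes the mutual information.* Let node 1 signal $U$ for $k$ slots. Let node 2 send a uniformly random word of parity $\beta\in\{0,1\}$. This defines a channel $\Gamma_\beta$ from $U$ to $Z=(X_2^k,Y_2^k)$, with log-likelihood ratio $\Lambda(z)=\sum_i\ell(x_i,y_i)$. Note that $|\Lambda|\le\gamma k$.

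Let $H_\beta(t)$ be $H(U|Z)$ when $U$ has prior log-odds $t$. The posterior log-odds are $t+\Lambda$, so
$$2\cosh(t/2)\,H_\beta(t)=\sum_z\sqrt{\Gamma_\beta(z|0)\Gamma_\beta(z|1)}\ \kappa(t+\Lambda(z)).$$
Put $G(t)=2\cosh(t/2)\,(H_0(t)-H_1(t))$. Taking Fourier transforms,
$$\int G(t)e^{-i\omega t}dt=\hat\kappa(\omega)\,2^{1-k}\sum_{x^k}(-1)^{\sum_i x_i}\prod_i\varphi_{x_i}(\omega)=2\hat\kappa(\omega)\Big(\frac{\varphi_0(\omega)-\varphi_1(\omega)}2\Big)^k.$$
By (5), $\int|G|\ge2|\hat\kappa(\omega)|e^{-\gamma k}$.

We also have $|G(t)|\le2Be^{-(|t|-\gamma k)/4}$, so the range $|t|>9\gamma k$ contributes at most $16Be^{-2\gamma k}$ to this integral. On the remaining range, the integral of $2\cosh(t/2)$ is at most $4e^{4.5\gamma k}$. Hence, for every large $k$, some $t$ satisfies
$$|H_0(t)-H_1(t)|\ge e^{-6\gamma k}.$$

Fix this prior. Let $I^+>I^-$ be the two values of $I(U;Z)$, so that $\Delta:=I^+-I^-\ge e^{-6\gamma k}$. Node 2 uses the parity giving $I^+$ when $b=1$, and the other parity when $b=0$.

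*3) Amplifying the difference.* Use $L=\lceil A/\Delta^2\rceil$ groups of $k$ slots, where $A$ is a large constant. Node 2 draws its words independently across groups. For each $s$, draw $K=\lceil e^{L(I^-+\Delta/2)}\rceil$ codewords $U^L$, i.i.d. from the prior. Node 1 signals a uniformly chosen codeword from list $s$.

We use two standard bounds, in which $\imath$ is the information density over the $L$ groups and $\sigma$ is any threshold.

- A random code with $2K$ words has expected error probability at most $\Pr\{\imath\le\sigma\}+2Ke^{-\sigma}$ [19].
- The output law of a random list of $K$ words has expected total variation distance at most $\Pr\{\imath>\sigma\}+\frac12\sqrt{e^\sigma/K}$ from the i.i.d. output law [20].

Per group, the information density is $\ln P(U|Z)-\ln P(U)$. Since $U$ is binary and $v\ln^2v\le4/e^2$ on $[0,1]$, its second moment is at most $32/e^2<5$.

Apply Chebyshev's inequality, taking $\sigma=L(I^+-\Delta/4)$ in the first bound and $\sigma=L(I^-+\Delta/4)$ in the second. As $\Delta<1$, we have $L\Delta\ge L\Delta^2\ge A$. Both bounds are thus at most $80/A+4e^{-A/8}$. For $A$ large, depending only on $\delta$, some codebook therefore satisfies (a) and (b).

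*4) Hiding the choice.* Fix node 1's codeword and one group. Let $P_x$ be the single-slot law of $(X_1,Y_1)$ when $X_2=x$. Both values of $X_1$ have probability at least $\frac14$, so $d_{\sf TV}(P_0,P_1)\le\alpha$. Under parity $\beta$, the law of $(X_1^k,Y_1^k)$ is
$$\Big(\frac{P_0+P_1}2\Big)^{\otimes k}+(-1)^\beta\Big(\frac{P_0-P_1}2\Big)^{\otimes k}.$$
These two laws are at distance $d_{\sf TV}(P_0,P_1)^k\le\alpha^k$. Over all $L$ groups the distance is at most
$$L\alpha^k\le(Ae^{12\gamma k}+1)\alpha^k,$$
which tends to zero as $k\to\infty$. Averaging over the codeword proves (c), with $n_0=kL$. ∎

## Appendix B: Proof of Theorem 2

Fix $\lambda$ and a strictly positive $W_1$. We may restrict $W_2$ to be strictly positive, to have distinct rows $W_2(\cdot|x_1,x_2)$ for each $x_2$, and to make every block concealing. This removes only a null set.

Suppose $C_{\sf no}(\lambda)>\max\{\lambda_1C_1,\lambda_2C_2\}$. An optimal product distribution then has support $\mathcal A\times\mathcal B$ with $|\mathcal A|,|\mathcal B|\ge2$. By Theorem 1(a), it suffices to show that for almost every $W_2$, no such distribution attains $C_{\sf out}(\lambda)$.

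If it did, stationarity among the joint distributions on $\mathcal A\times\mathcal B$ would give a constant $c$ with
$$\lambda_1D\big(W_2(\cdot|x_1,x_2)\,\|\,P_{Y_2|X_2=x_2}\big)+\lambda_2D\big(W_1(\cdot|x_1,x_2)\,\|\,P_{Y_1|X_1=x_1}\big)=c\tag{6}$$
for all $(x_1,x_2)\in\mathcal A\times\mathcal B$. These are $|\mathcal A||\mathcal B|$ equations in $W_2$ and in $|\mathcal A|+|\mathcal B|-1$ further unknowns $(p_1,p_2,c)$. We show that the equations are independent.

The second term of (6) does not involve $W_2$, and different values of $x_2$ involve different rows of $W_2$. So fix $x_2$. For $i\in\mathcal A$, write
$$P_i=W_2(\cdot|i,x_2),\qquad \pi_i=p_1(i),\qquad Q=\sum_i\pi_iP_i,\qquad u_i=P_i/Q.$$

*Case 1: no $P_i$ equals $Q$.* Move each $P_i$ with velocity $s_i(P_i-Q)$, and let $\dot D_i$ be the resulting derivative of $D(P_i\|Q)$. Direct differentiation gives
$$\sum_i\pi_is_i\dot D_i=\sum_yQ(y)\Big[\sum_i\pi_is_i^2(u_i-1)\ln u_i-\Big(\sum_i\pi_is_i(u_i-1)\Big)^2\Big].\tag{7}$$
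By the Cauchy–Schwarz inequality, the square is at most the first sum in the bracket multiplied by
$$\sum_i\pi_i\frac{u_i-1}{\ln u_i}\le\sum_i\pi_i\frac{u_i+1}2=1.$$
Here the fraction is read as $1$ at $u_i=1$, and the inequality is strict unless every $u_i(y)=1$. So (7) is positive for every $s\ne0$. The linear map $s\mapsto\dot D$ is therefore invertible.

*Case 2: $P_i=Q$ for some $i$.* The rows are distinct, so $i$ is unique. Replace equation $(i,x_2)$ by $P_i(y_0)=Q(y_0)$ for a fixed $y_0$, which also holds at this solution. Now $Q$ is the mixture of the other rows with weights $\pi_j/(1-\pi_i)$.

Move the other rows as in Case 1, and move $P_i$ so that it stays equal to their mixture. This varies the other equations arbitrarily and preserves the new one. Moving $P_i$ alone varies the new equation. The derivative of the modified system is therefore surjective.

Thus every solution of (6) is a regular point of one of finitely many smooth systems of $|\mathcal A||\mathcal B|$ equations. The solutions lie in finitely many manifolds whose dimension is less than that of the space of $W_2$, by $(|\mathcal A|-1)(|\mathcal B|-1)\ge1$. Their projections onto that space are null.

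Take the union over $\mathcal A,\mathcal B$ and apply Fubini's theorem. The exceptional pairs $(W_1,W_2)$ form a null set, and so does their preimage under the marginal map $W\mapsto(W_1,W_2)$. This proves the first claim.

Finally, if $\mathcal C_{\sf no}\ne\mathcal T$, then by continuity some rational $\lambda$ satisfies $C_{\sf no}(\lambda)>\max\{\lambda_1C_1,\lambda_2C_2\}$. A countable union of null sets is null, which proves the second claim. ∎

## Appendix C: Proof of Corollary 1

Label the inputs so that $C_1$ is attained with $X_2=0$ and $C_2$ is attained with $X_1=0$. Let $p_1^*,p_2^*$ be the corresponding capacity-achieving inputs, and put
$$\Delta_1=D\big(W_2(\cdot|1,0)\|W_2(\cdot|0,0)\big),\qquad \Delta_2=D\big(W_1(\cdot|0,1)\|W_1(\cdot|0,0)\big).$$
Both inputs have full support. The optimality condition for capacity and strict convexity give
$$C_1=D\big(W_2(\cdot|1,0)\,\big\|\,p_1^*(0)W_2(\cdot|0,0)+p_1^*(1)W_2(\cdot|1,0)\big)<p_1^*(0)\Delta_1.$$
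Likewise $C_2<p_2^*(0)\Delta_2$. Multiplying the two inequalities, either $p_1^*(0)\Delta_2>C_2$ or $p_2^*(0)\Delta_1>C_1$. By symmetry, assume the former.

Under the input $p_1^*\times{\sf Bern}(\delta)$, we have
$$R_1\ge(1-\delta)C_1,\qquad \liminf_{\delta\to0}R_2/\delta\ge p_1^*(0)\Delta_2>C_2.$$
Hence $R_1/C_1+R_2/C_2>1$ for small $\delta$, and so $\mathcal C_{\sf no}\ne\mathcal T$. Parts (a) and (b) now follow from Theorems 1 and 2.

For (c), node 2's likelihood ratios equal $1$ when $x_2=0$ and differ from $1$ when $x_2=1$. Node 1's output does not depend on $x_2$ when $x_1=0$. So the block is concealing.

Choose $\lambda$ with $C_{\sf no}(\lambda)>\max\{\lambda_1C_1,\lambda_2C_2\}$. An optimal product distribution then has full support. If it attained $C_{\sf out}(\lambda)$, it would satisfy (6). Both divergences in (6) vanish at $(0,0)$, so $c=0$. But averaging (6) gives $c=C_{\sf no}(\lambda)>0$. Thus Shannon's bounds differ, and part (a) applies. ∎
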